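\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Nbb}{{\mathbb{N}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cJ}{{\mathscr J}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cT}{{\mathscr T}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
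\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}

\title{Newton-Okounkov bodies and the geography of Segre classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension and up to terms of lower order, which classes in
complex projective space are Segre classes of subschemes. If $s_j$ is the degree of the
component of codimension~$j$, the condition is the nonnegativity of the numbers defined
by $q_1=s_1$, $q_{j+1}=s_{j+1}+q_j^2$. This is an asymptotic analogue of Macaulay's
classification of Hilbert polynomials. We also prove the corresponding analogue of
Gotzmann's regularity theorem, with optimal leading term. The main tool is a convexity
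inequality for Newton-Okounkov bodies attached to nilpotent sections of the structure sheaf.
\end{abstract}

\maketitle


\section{Introduction}\label{s:intro}

\subsection{}
Macaulay's theorem tells us which polynomials are Hilbert polynomials of subschemes of
$\Pbb^n$: they are the Hilbert polynomials of lexicographic ideals (\cite{Mac}, \cite{Har}).
Gotzmann's theorem adds that these ideals have the largest possible regularity (\cite{Got}).
In intersection theory, the basic invariant of a closed subscheme
$\iota:X\subsetneq\Pbb^n=\Pbb^n_\Cbb$ is its {\em Segre class\/} (\cite[Chapter~4]{Ful}).
Let $h$ be the hyperplane class, and write
\[
\iota_*s(X,\Pbb^n)=(s_1h+\cdots+s_nh^n)\cap[\Pbb^n]\quad.
\]
We call $(s_1,\dots,s_n)\in\Zbb^n$ the {\em Segre vector\/} of $X$. P.~Aluffi proved that
it is computed by an integral over a Newton-Okounkov body (\cite{AluNO}). Our subject is
the inverse problem: {\em which vectors occur?}

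Constraints are known if one also prescribes a degree $d$ in which $X$ is cut out. The
numbers $d^j-\sum_i\binom ji s_id^{j-i}$ are then the multidegrees of a rational map, so
they lie between $0$ and $d^j$ and form a log-concave sequence
(\cite[Corollary~1.3, Remark~3.7]{AluT}). By a theorem of J.~Huh, log-concavity
essentially characterizes the multidegrees of irreducible correspondences up to a
multiple (\cite[Theorem~21]{Huh}). These conditions say little about the Segre vector
itself: every vector with $s_1=0$ whose first nonzero entry is positive satisfies them
for $d\gg0$.

It turns out that the set of Segre vectors is governed by a quadratic recursion. For
$s\in\Zbb^n$ and a real number $B\ge2$, let
\[
q_1=s_1\quad,\quad q_{j+1}=s_{j+1}+q_j^2\quad,\quad B_j=B^{2^{j-1}}\quad.
\]
If $s_i$ is given weight $2^{i-1}$, then $q_j$ is homogeneous of weight $2^{j-1}$. Thus
$B_j$ is the natural scale for both $s_j$ and $q_j$.

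\begin{theorem}\label{thm:mac}
For every $n$ there is a constant $C$ with the following property. Let $B\ge2$, and let
$s\in\Zbb^n$ satisfy $s_j\le B_j$ for all $j$.
\begin{itemize}
\item[(i)] If $s$ is the Segre vector of a subscheme of $\Pbb^n$, then
$q_j\ge -CB^{-1/4}B_j$ for all $j$.
\item[(ii)] If $q_j\ge CB^{-1/4}B_j$ for all $j$, then $s$ is the Segre vector of a
subscheme of $\Pbb^n$ defined by a lexicographic ideal.
\end{itemize}
\end{theorem}

The subschemes in (i) are arbitrary, and no bound is imposed on the degrees of their
equations. For $s_1=0$, the first inequalities read, up to lower order terms,
\[
s_2\ge0\quad,\quad s_3\ge-s_2^2\quad,\quad s_4\ge-(s_3+s_2^2)^2\quad,\quad
s_5\ge-\big(s_4+(s_3+s_2^2)^2\big)^2\quad.
\]
For a nonsingular curve of degree $e$ and genus $g$ in $\Pbb^3$, the second one is the
leading term of the bound $g\le\binom{e-1}2$. The theorem determines the limit of the
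rescaled set of Segre vectors, and allows us to count them.

\begin{corol}\label{cor:count}
The number of Segre vectors of subschemes of $\Pbb^n$ with $s_j\le B_j$ for all $j$ is
$(w_n+O(B^{-1/4}))\,B^{2^n-1}$, where $w_n$ is the volume of
\[
\{x\in\Rbb^n\,|\,0\le x_1\le1,\ 0\le x_{j+1}\le1+x_j^2\text{ for }j<n\}\quad.
\]
All but a proportion $O(B^{-1/4})$ of them come from lexicographic ideals.
\end{corol}

The Segre class only depends on the integral closure $\overline\cI$ of the ideal sheaf of
$X$; for {\em nested\/} ideals, it detects the integral closure (\cite{Cid}). An analogue
of Gotzmann's theorem must therefore be a statement about $\overline\cI$. The role of the
Gotzmann number is taken by~$q_n$.

\begin{theorem}\label{thm:got}
For every $n$ there is a constant $C$ such that, if $B\ge 2$ and the Segre vector of $X$
satisfies $s_j\le B_j$ for all $j$, then
\[
\reg\overline\cI\le q_n+CB^{-1/4}B_n\quad.
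\]
The ideals in Theorem~\ref{thm:mac}(ii) satisfy $\reg\overline\cI\ge q_n-CB^{-1/4}B_n$.
\end{theorem}

These results are asymptotic. We do not decide which vectors occur in the thin layer
between conditions (i) and (ii); see Remark~\ref{rem:exact}.

\subsection{}
In \cite{AluNO}, the Segre vector is read from the volumes of the slices of a convex body
in {\em large\/} degree, where these volumes are given by a polynomial. Our inequalities
come from the slices in {\em small\/} degree, for the body built from the saturated powers
of the ideal. (Their volume is the saturation density function of~\cite{DRT}, and similar
bodies are studied in~\cite{DST}.) Let $\beta$ be the normalized integral of the
difference between the volume and the polynomial, and let $\beta_H$ be the same invariant
for a hyperplane section. It is easy to see that $\lambda:=s_n+\beta_H$ is nonnegative. We
prove that $\beta\le\lambda^2$ up to lower order terms, and this is the source of the
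recursion.

This inequality is not homogeneous under $\cI\mapsto\cI^k$, so its proof must relate the
asymptotic invariant $\lambda$ to the ideal $\cI$ itself. In the plane, the relation is
the inequality between colength and multiplicity. In higher dimension, the difficulty lies
in nilpotent structures that vary rapidly along a curve. Such structures produce sections
of $\cO_X$ of negative degree. We adjoin a new variable for each of a number of these
sections, and estimate a barycenter in the Newton-Okounkov body of the enlarged ideal.

In~\S\ref{s:prelim} we introduce $\beta$ and $\lambda$ and treat lexicographic ideals.
The new bodies are constructed in~\S\ref{s:constr}. In~\S\ref{s:coh} they are used to bound
$h^1(\cI(t))$ in terms of $\lambda$. In~\S\ref{s:segre} we bound $\beta$ in terms of
$\lambda\, h^1(\cI(t))$, and prove the results stated above.


\section{Preliminaries}\label{s:prelim}

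\subsection{}
The ground field is $\Cbb$. An {\em ideal\/} on $\Pbb^n$ is a nonzero coherent ideal sheaf
$\cI$; it defines a subscheme $X$, and $\rho(\cI)$ denotes its Castelnuovo-Mumford
regularity. Lengths are denoted by $\ell$, and $x_+=\max(x,0)$. Powers of an ideal with
exponent $\le0$ equal the unit ideal.

We let $H$ be a very general hyperplane, and denote restriction to $H$ by a subscript.
We write $\rho$, $\rho_H$ for $\rho(\cI)$, $\rho(\cI_H)$, and similarly for the other
invariants defined below. Let $Y\to\Pbb^n$ be the blow-up along $X$, with exceptional
divisor $E$. Then $s_j=-(-E)^jh^{n-j}$, and the Segre vector of $X\cap H$ in $H$ is
$(s_1,\dots,s_{n-1})$.

If $\cI$ is integrally closed, so is $\cI_H$. Indeed, $\cI$ is then the direct image of
$\cO(-E)$ from a resolution of $Y$. The inverse image of $H$ in this resolution is
nonsingular, and the direct image commutes with restriction to a general hyperplane.

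\subsection{}
Define, assuming $n\ge2$ in the second formula,
\[
b(\cI)=\sum_{t\ge0}\big(h^0(\cI(t))-\chi(\cI(t))\big)\quad,\quad
\kappa(\cI)=\sum_{t\ge0}\dim\coker\big(H^0(\cI(t))\to H^0(\cI_H(t))\big)\quad.
\]
The sequences $0\to\cI(t-1)\to\cI(t)\to\cI_H(t)\to0$ give
\begin{gather}
\kappa=b(\cI_H)-\chi(\cI(-1))\quad,\label{eq:kb}\\
h^1(\cI(t))\le\kappa\le h^1(\cI(-1))+\sum_{u\ge0}h^1(\cI_H(u))\quad\text{for all $t$.}
\label{eq:kh}
\end{gather}
For $t<0$ we have $H^1(\cI(t))=H^0(\cO_X(t))$. It follows that
\begin{equation}\label{eq:van}
H^0(\cO_X(-\mu))=0\text{ for $\mu>\kappa$, if $X$ has no closed associated points.}
\end{equation}
Indeed, a nonzero section has support of positive dimension, so its multiples span a
subspace of dimension $\ge\mu$ in $H^0(\cO_X(-1))$.

If $\fa\subseteq\fb$ are ideals and $\fb/\fa$ has finite length, then
\begin{equation}\label{eq:fin}
\kappa(\fa)-\kappa(\fb)=\ell(\fb/\fa)\quad,\quad
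b(\fa)-b(\fb)=\sum_{t\ge0}\dim\coker\big(H^0(\fb(t))\to\fb/\fa\big)\ge0\quad.
\end{equation}

\subsection{}
For real $u\ge0$, let
\[
v(u)=\vol(uh-E)=\lim_{k\to\infty}\frac{n!}{k^n}\,h^0(\cI^k(\lfloor ku\rfloor))\quad,\quad
\phi(u)=v(u)-(uh-E)^n\quad.
\]
Where it is positive, $v(u)$ is the normalized volume of the Newton-Okounkov body of
$uh-E$ (\cite{LM}), and it is continuously differentiable (\cite[Theorem~A]{BFJ}). For
$u\ge\rho$ the class $uh-E$ is nef, so $\phi(u)=0$; cf.~\cite[\S3]{AluNO}. We set
\[
\beta(\cI)=(n+1)\int_0^\infty\phi(u)\,du\quad,\qquad
\lambda(\cI)=s_n+\beta(\cI_H)\quad(n\ge2)\quad.
\]

\begin{lemma}\label{lem:lam}
For $n\ge2$ we have $\lambda=\lim_k n!\,\kappa(\cI^k)/k^n$, and for all $u\ge0$
\[
0\le\phi(u)+n\int_u^\infty\phi_H\le\lambda\quad.
\]
\end{lemma}

\begin{proof}
The terms with $t>t_0$ in the sum defining $\kappa(\cI^k)$ add up to
\[
(h^0-\chi)(\cI^k(t_0))+\sum_{t>t_0}(h^0-\chi)(\cI_H^k(t))\quad,
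\]
so this number lies between $0$ and $\kappa(\cI^k)$. For $k\gg0$ we have
$\chi(\cI^k(t))=\chi(Y,th-kE)$, and $h^0=\chi$ for $t\ge(\rho+1)k$ by Fujita vanishing.
The same holds on $H$. Multiply by $n!/k^n$ and apply dominated convergence, with $t_0=-1$
for the first assertion and $t_0=\lfloor ku\rfloor$ for the second.
\end{proof}

\subsection{}
Let $\fa\subseteq\fb$ be ideals with quotient of finite length, on $\Pbb^n$ or in a
regular local ring of dimension $n$. Their {\em relative multiplicity\/} is
$e(\fa,\fb)=\lim_k n!\,\ell(\fb^k/\fa^k)/k^n$. By a theorem of Rees, it vanishes if and
only if $\fb\subseteq\overline\fa$ (\cite{Ree}). On $\Pbb^n$, $n\ge2$, \eqref{eq:fin} and
Lemma~\ref{lem:lam} give
\begin{equation}\label{eq:rel}
e(\fa,\fb)=\lambda(\fa)-\lambda(\fb)=s_n(\fa)-s_n(\fb)\quad.
\end{equation}
Thus $e$ is an integer, it is additive in chains, and it only depends on integral closures.

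\begin{lemma}\label{lem:len}
If $\fa$ is integrally closed, then $\ell(\overline\fb/\fa)\le e(\fa,\fb)$.
\end{lemma}

\begin{proof}
Take a maximal chain of integrally closed ideals from $\fa$ to $\overline\fb$
(cf.~\cite{Wat}). Each step $\fa'\subsetneq\fb'$ contributes at least $1$ to $e$. By the
valuative criterion, there is an arc along which $\fa'$ has larger order than $\fb'$. The
sections of $\fb'$ with nonminimal order along this arc form an integrally closed ideal
containing $\fa'$, of colength $1$ in $\fb'$. So each step has length~$1$.
\end{proof}

\subsection{}
The equations of $X$ of high degree only matter along a curve, in the following sense. Let
$I\subseteq\Cbb[x_0,\dots,x_n]$ be the saturated ideal of $X$, and let $(I_{\le t})$ be the
ideal generated by its forms of degree $\le t$.

\begin{lemma}\label{lem:gin}
Let $n\ge2$ and $\tau=\rho_H+\lceil\sqrt{2\kappa}\,\rceil$. There is a finite, possibly
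empty, list of integers $\tau_1\ge\tau_2\ge\cdots>\tau$ such that, for all integers
$t\ge\tau$:
\begin{itemize}
\item[(i)] $\rho-t\le\sum_i(\tau_i-t)_+\le h^1(\cI(t-1))$;
\item[(ii)] in general coordinates, $I/(I_{\le t})$ is generated over $\Cbb[x_{n-1},x_n]$
by $\#\{i\,|\,\tau_i>t\}$ elements.
\end{itemize}
Further:
\begin{itemize}
\item[(iii)] For every integer $T\ge1$ there is an ideal $\cK\subseteq\cI$ with
$\rho(\cK)\le\tau+T+\kappa/T$, such that $\cI/\cK$ is zero or is the sheaf of a graded
Cohen-Macaulay module of dimension $2$ and degree $\le\kappa/T$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the following facts on the generic initial ideal $\fg$ of $I$ in reverse
lexicographic order (\cite[\S\S1--2]{Gre}). It is strongly stable, its minimal generators
do not involve $x_n$, and their largest degree is $\rho$. With $w=x_{n-1}$, the ideal
$\fh=\fg:w^\infty$ is generated in degrees $\le\rho_H$. Call a monomial in
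$x_0,\dots,x_{n-1}$ {\em sporadic\/} if it lies in $\fh\smallsetminus\fg$. Then the $t$-th
term in the sum defining $\kappa$ counts the sporadic monomials of degree $t$.

Suppose that $m$ is sporadic, prime to $w$, and of degree $\rho_H+c$ with $c\ge0$. Write
$m=m'm''$, with $m'\in\fh$ of degree $\rho_H$. If $m'''$ divides $m''$ and
$\deg m'''+a\le c$, then $m'm'''w^a$ is sporadic by strong stability. Hence
$\binom{c+2}2\le\kappa$. This shows that the monomials of $\fh$ which are prime to $w$ and
have degree $\ge\tau$ belong to $\fg$.

Let $m_iw^{a_i}$, with $m_i$ prime to $w$, be the minimal generators of $\fg$ of degree
$>\tau$, and let $\tau_i$ be their degrees. By the previous paragraph and minimality,
$\deg m_i<\tau$. The monomials $m_iw^a$, $a<a_i$, are sporadic and distinct. So there are
at least $\sum(\tau_i-t)_+$ sporadic monomials of degree $\ge t$. Their number is
$h^1(\cI(t-1))$, since $H^1(\cI_H(u))=0$ for $u\ge t$. This proves~(i).

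By the Eliahou-Kervaire decomposition of a stable ideal, the monomials in
$\fg\smallsetminus(\fg_{\le t})$ are precisely the $m_iw^{a_i+a}x_n^c$ with $\tau_i>t$ and
$a,c\ge0$. This proves (ii).

By (i) and~\eqref{eq:kh}, at most $\kappa/T$ of the $\tau_i$ exceed $\tau+T$. So there is an
integer $t$ between $\tau+T$ and $\tau+T+\kappa/T$ such that no $\tau_i$ equals $t+1$. The
crystallization principle (\cite[Proposition~2.28]{Gre}) states that if an ideal is
generated in degrees $\le t$ and its generic initial ideal has no generator of degree
$t+1$, then the latter is generated in degrees $\le t$. Therefore $(I_{\le t})$ has generic
initial ideal $(\fg_{\le t})$. It is then $t$-regular, and the module in (ii) is free. This
proves~(iii).
\end{proof}

For $n\ge3$ we will use the notation
\[
t_H=\rho(\cI_{H\cap H'})+4\lceil\sqrt{\kappa_H}\,\rceil+1\quad,
\]
where $H'$ is a second very general hyperplane. Applying (iii) on $H$, with
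$T=\max(1,\lceil\sqrt{\kappa_H}\,\rceil)$, and using~\eqref{eq:fin}, we obtain:

\begin{corol}\label{cor:tH}
Every ideal on $H$ containing $\cI_H$ with finite colength has a $t_H$-regular subideal
with quotient supported in dimension $\le1$.
\end{corol}

\subsection{}
For $a=(a_1,\dots,a_n)\in\Nbb^n$, consider the saturated lexicographic ideal
\[
L_a=(x_1^{a_1+1},\ x_1^{a_1}x_2^{a_2+1},\ \dots,\ x_1^{a_1}\cdots x_{n-2}^{a_{n-2}}x_{n-1}^{a_{n-1}+1},\
x_1^{a_1}\cdots x_n^{a_n})\subseteq\Cbb[x_1,\dots,x_n,x_0]\quad.
\]

\begin{prop}\label{prop:lex}
Let $d_j=1+a_1+\cdots+a_j$. The Segre vector of $L_a$ is given by
\begin{equation}\label{eq:lex}
1-\sum_{j=1}^ns_jh^j\equiv h^n+\sum_{i=0}^{n-1}\frac{h^i}{(1+d_1h)\cdots(1+d_{i+1}h)}
\mod h^{n+1}\quad.
\end{equation}
This formula defines a bijection $a\mapsto s$ of $\Zbb^n$. Under its inverse, $a_j-q_j$ is a
polynomial in $s_1,\dots,s_{j-1}$ whose terms have weight $<2^{j-1}$.
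\end{prop}

\begin{proof}
For any ideal, let $\Phi(h)$ be the left-hand side; it is the push-forward of $1/(1+E)$.
Multiplying the ideal by a form of degree $c$ replaces $E$ by $E+ch$, hence $\Phi$ by
$\frac1{1+ch}\Phi(\frac h{1+ch})$. Next, $c(TV)\cap s(X,V)$ is independent of the nonsingular
ambient variety $V$ (\cite[Example~4.2.6]{Ful}). So embedding $\Pbb^{n-1}$ as a hyperplane
in $\Pbb^n$ replaces $\Phi$ by $(1+h\Phi)/(1+h)$. Since
$L_a=x_1^{a_1}\cdot(x_1,L_{(a_2,\dots,a_n)})$, formula~\eqref{eq:lex} follows by induction.

Give $a_i$ weight $2^{i-1}$. The $i$-th summand contributes to the coefficient of $h^j$
terms of weight $\le(j-i)2^i$. This is less than $2^{j-1}$ unless $i=j-1$ or $i=j-2$. Hence
$s_j=a_j-a_{j-1}^2+\cdots$ (with $a_0=0$), where the omitted terms have lower weight and only
involve $a_1,\dots,a_{j-1}$. The remaining assertions follow by induction on $j$.
\end{proof}


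\section{Construction}\label{s:constr}

\subsection{}\label{ss:loc}
This section is local. Let $(S,\fm)$ be the local ring of a closed point on a nonsingular
variety of dimension $m\ge1$, and let $I\subseteq\fm$ be a nonzero ideal. Let
$\xi_1,\dots,\xi_r\in\sqrt I$, and set
\[
I_i=I+(\xi_1,\dots,\xi_i)\quad,\quad I'=I_r\quad.
\]
We assume that $I'/I$ has finite length, and let $e_i=e(I,I_i)$. In $S[y_1,\dots,y_r]$,
consider the ideals
\[
J=(I,y_1-\xi_1,\dots,y_r-\xi_r)\quad,\quad J_i=J+(y_1,\dots,y_i)\quad,\quad J'=J_r=(I',y)\quad.
\]
Thus $J_0=J$, and for all $i$
\begin{equation}\label{eq:split}
J_i^k=\bigoplus_{\alpha\in\Nbb^r}(y-\xi)^\alpha I_i^{k-|\alpha|}\quad.
\end{equation}

Order the exponents $\alpha$ lexicographically. Let $\fa_{k,\alpha}\subseteq S$ be the ideal
of coefficients of $y^\alpha$ in those elements of $J^k$ which involve no smaller exponent.
We have $\fa_{k,\alpha}\subseteq I'^{\,k-|\alpha|}$. For fixed $k$ we have $\fa_{k,\alpha}=S$
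for $|\alpha|\gg0$, since the $y_i$ are nilpotent modulo $J$.

The module $J'^k/J^k$ now has two finite filtrations. The first, by highest degree in~$y$,
has associated graded module $\bigoplus_\alpha I'^{\,k-|\alpha|}/I^{k-|\alpha|}$. The second,
by lowest exponent, has associated graded module
$\bigoplus_\alpha I'^{\,k-|\alpha|}/\fa_{k,\alpha}$. The following result says that the
second one uses the new variables more, by a definite amount.

\begin{prop}\label{prop:conv}
Let $\mu_1\ge\cdots\ge\mu_r\ge\mu_{r+1}=0$, and let $d=m+r$. Then
\[
\lim_{k\to\infty}\frac{(d+1)!}{k^{d+1}}\sum_\alpha(\mu\cdot\alpha)
\left(\ell\Big(\frac{I'^{\,k-|\alpha|}}{\fa_{k,\alpha}}\Big)
-\ell\Big(\frac{I'^{\,k-|\alpha|}}{I^{k-|\alpha|}}\Big)\right)
\ge\sum_{i=1}^r(\mu_i-\mu_{i+1})e_i\quad.
\]
\end{prop}

\subsection{}
We first translate the statement into convex geometry, by the method of~\cite{LM},
\cite{KK}, and \cite[\S6]{Cut}. Choose local coordinates in $S$. For $0\ne g\in S[y]$, let
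$\nu(g)\in\Nbb^r\times\Nbb^m$ consist of the smallest exponent $\alpha$ occurring in $g$,
followed by the smallest exponent, in graded lexicographic order, occurring in the
coefficient of $y^\alpha$. This is a valuation. Define the closed convex sets
\[
\Delta_i=\text{closure of }\bigcup_{k\ge1}\frac1k\,\nu(J_i^k\smallsetminus0)\subseteq\Rbb^d\quad.
\]
They satisfy $\Delta_0\subseteq\cdots\subseteq\Delta_r$, and they are stable under
translation by $\Rbb^d_{\ge0}$.

The module $J'^k/J^k$ is supported at $\fn=(\fm,y)$. By a theorem of Swanson
(\cite[Theorem~3.4]{Swa}), there is a $c$ such that for all $k$ the $\fn$-primary component
of $J^k$ may be chosen to contain $\fn^{ck}$. Hence $J'^k\cap\fn^{ck}\subseteq J^k$. Every
value of $\nu$ on $J'^k$ is attained by an element $y^\alpha g$ with $g\in S$, and the
$\fn$-adic order of such an element is the sum of the coordinates of its value. So
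$\nu(J'^k)$ and $\nu(J^k)$ agree where this sum is $\ge ck$. In particular,
$\Delta_r\smallsetminus\Delta_0$ is bounded.

The set $\nu(J_i^k)\smallsetminus\nu(J^k)$ has $\ell(J_i^k/J^k)$ elements. For $i=r$, exactly
$\ell(I'^{\,k-|\alpha|}/\fa_{k,\alpha})$ of them lie over $\alpha$. Given a compact subset of
the interior of $\Delta_i$, all its points in $\frac1k\Zbb^d$ belong to $\frac1k\nu(J_i^k)$ for
$k\gg0$ (\cite[Theorem~1.6]{KK}). Therefore the normalized sums over these sets converge to
integrals. From~\eqref{eq:split} we get that the Euclidean volume of
$\Delta_i\smallsetminus\Delta_0$ is $e_i/d!$, and the limit in Proposition~\ref{prop:conv}
equals
\begin{equation}\label{eq:lim}
(d+1)!\int_{\Delta_r\smallsetminus\Delta_0}\mu\cdot\alpha\ -\ e_r\sum_i\mu_i\quad.
\end{equation}

\subsection{}
Fix $i\ge1$, and let $\theta=\alpha_1+\cdots+\alpha_i$.

\begin{lemma}\label{lem:bar}
With notation as above,
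\[
(d+1)!\int_{\Delta_r\smallsetminus\Delta_i}\theta=i\,(e_r-e_i)\quad,\qquad
(d+1)!\int_{\Delta_i\smallsetminus\Delta_0}\theta\ge(i+1)\,e_i\quad.
\]
\end{lemma}

\begin{proof}
Let $\hat J$ be the image of $J$ modulo $y_1,\dots,y_i$, and let
$\hat\Delta\subseteq\Rbb^{d-i}$ be the corresponding convex set. We have
$J_i^k=\bigoplus_{\gamma\in\Nbb^i}y^\gamma\hat J^{k-|\gamma|}$. So the slice of $\Delta_i$
over $(\alpha_1,\dots,\alpha_i)$ is $(1-\theta)\hat\Delta$ if $\theta<1$, and is the whole
orthant if $\theta\ge1$. There is a similar description of $\Delta_r$. Therefore the
distribution of $\theta$ on $\Delta_r\smallsetminus\Delta_i$ has density proportional to
$\theta^{i-1}(1-\theta)^{d-i}$ on $[0,1]$. Its mean is $i/(d+1)$, and this is the first
assertion.

For the second, note that
\begin{equation}\label{eq:face}
\{0\}\times\hat\Delta\subseteq\Delta_0\quad,
\end{equation}
since every nonzero element of $\hat J^k$ lifts to an element of $J^k$ with the same value.
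Let $\mathbf 1=(1,\dots,1)\in\Rbb^{d-i}$. The boundary $\partial\hat\Delta$ projects
bijectively onto $\Rbb^{d-i}/\Rbb\mathbf 1$. Parametrize the part of $\Delta_i$ where
$\theta<1$ by
\[
\big(\theta\omega,\ (1-\theta)w+z\mathbf 1\big)\quad,\qquad
\omega\in\Rbb^i_{\ge0},\ |\omega|=1,\quad w\in\partial\hat\Delta,\quad z\ge0\quad.
\]
Lebesgue measure is a constant multiple of
$\theta^{i-1}(1-\theta)^{d-i-1}\,d\theta\,dz\,d\omega\,dw$, where $dw$ is Lebesgue measure on
$\Rbb^{d-i}/\Rbb\mathbf 1$.

For fixed $\omega$ and $w$, the parametrization is affine in $(\theta,z)$. So the point lies
in $\Delta_0$ precisely if $z\ge g(\theta)$, for a convex function $g\ge0$. By~\eqref{eq:face},
$g$ is finite and $g(0)=0$. Hence $g(\theta)/\theta$ is nondecreasing. On this slice of
$\Delta_i\smallsetminus\Delta_0$, the density of $\theta$ is proportional to
\[
\theta^i(1-\theta)^{d-i-1}\cdot\frac{g(\theta)}\theta\quad.
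\]
Without the last factor the mean would be $(i+1)/(d+1)$, and a nondecreasing factor can only
increase it. The remaining points of $\Delta_i\smallsetminus\Delta_0$ have
$\theta\ge1\ge(i+1)/(d+1)$. The assertion follows.
\end{proof}

By the lemma,
$(d+1)!\int_{\Delta_r\smallsetminus\Delta_0}(\alpha_1+\cdots+\alpha_i)\ge ie_r+e_i$. Multiply by
$\mu_i-\mu_{i+1}$, add over $i$, and compare with~\eqref{eq:lim}. This proves
Proposition~\ref{prop:conv}.\qed


\section{From convex bodies to cohomology}\label{s:coh}

\subsection{}
In this section $n\ge3$. Let $\cT\subseteq\cO_X$ be a coherent subsheaf supported in
dimension $\le1$. For $p\in H$, let $\delta_p\ge0$ be the least integer such that
$\fm_p^{\delta_p}$ annihilates the stalk of $\cT_H$ at $p$. We call $\delta=\sum_p\delta_p$ the
{\em thickness\/} of $\cT$. By~\eqref{eq:kh},
\begin{equation}\label{eq:thick}
\delta\le\ell(\cT_H)\le h^0(\cO_{X\cap H}(-1))\le\kappa_H\quad.
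\end{equation}

\begin{prop}\label{prop:key}
Assume that $\cI$ is integrally closed, and let $0<\epsilon\le1$. Then
\[
h^0(\cT(-1))\le(1+\epsilon)\lambda+C\epsilon^{-1}\log(\kappa+2)\,(t_H+\delta)\,\lambda_H\quad,
\]
where $C$ only depends on $n$.
\end{prop}

The proof occupies \S\S\ref{ss:sec}--\ref{ss:err}. Bounding a degree from below by the
weight of a filtration is familiar from slope inequalities (\cite{CH}); here the
filtrations are those of~\S\ref{ss:loc}.

\subsection{}\label{ss:sec}
Let $\cI^\circ/\cI$ be the largest subsheaf of finite length in $\cO_X$. The ideal $\cI^\circ$
is integrally closed, and $\cI^\circ_H=\cI_H$. Replace $\cI$ by $\cI^\circ$ and $\cT$ by its
image. This lowers $h^0(\cT(-1))$ by at most $\ell(\cI^\circ/\cI)$. It lowers $\lambda$ by at
least this amount, by Lemma~\ref{lem:len}, and it does not increase $\kappa$. So we may assume
that $X$ has no closed associated points. Sections of $\cO_X$ of negative degree are then
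nilpotent. We may also assume $h^0(\cT(-1))\ne0$.

For an integer $\mu\ge1$, let $\cT_\mu\subseteq\cT$ be the subsheaf generated by
$H^0(\cT(-\mu))$, and let $\ell_\mu$ be the length of its restriction to $H$. The sequence
$\ell_\mu$ is nonincreasing, and vanishes for $\mu>\kappa$ by~\eqref{eq:van}. Restriction to $H$
gives $h^0(\cT(-\mu))\le\ell_\mu+h^0(\cT(-\mu-1))$, hence
\[
h^0(\cT(-1))\le\sum_{\mu\ge1}\ell_\mu\quad.
\]

For each $\mu\le\kappa$ of the form $\lceil(1+\epsilon)^l\rceil$, $l\in\Nbb$, choose $n-1$
general sections of $\cT(-\mu)$. Together with $\cI$, they generate a reduction of the preimage
of $\cT_\mu$ in $\cO_{\Pbb^n}$, away from finitely many points. Indeed, over the generic point
of a curve the blow-up of this preimage has fiber of dimension $\le n-2$.

List all the chosen sections as $\xi_i\in H^0(\cT(-\mu_i))$, with $\mu_1\ge\cdots\ge\mu_r$, and
let $\mu_{r+1}=0$. Their number satisfies
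\begin{equation}\label{eq:r}
r\le C\epsilon^{-1}\log(\kappa+2)\quad.
\end{equation}
Let $\cI_i=\cI+(\xi_1,\dots,\xi_i)$, $\cI'=\cI_r$, and $e_i=e(\cI_H,\cI_{i,H})$. For real $x>0$,
let $i(x)$ be the number of $i\le r$ with $\mu_i\ge x$. There is an integer of the form
$\lceil(1+\epsilon)^l\rceil$ between $x$ and $\lceil(1+\epsilon)x\rceil$. So
$e_{i(x)}\ge\ell_{\lceil(1+\epsilon)x\rceil}$ by Lemma~\ref{lem:len}, and
\begin{equation}\label{eq:Gam}
\Gamma:=\sum_i(\mu_i-\mu_{i+1})e_i=\int_0^\infty e_{i(x)}\,dx\ge\frac{h^0(\cT(-1))}{1+\epsilon}\quad.
\end{equation}

\subsection{}
The $\xi_i$ define a surjection of sheaves of algebras on $\Pbb^n$,
\[
\cA=\bigoplus_{\alpha\in\Nbb^r}\cO(\mu\cdot\alpha)\,y^\alpha\longrightarrow\cO_X\quad,\quad
y_i\mapsto\xi_i\quad.
\]
Let $\cJ$ be its kernel, and let $\cJ'=\cJ+(y)$. As in~\S\ref{ss:loc}, we obtain ideals
$\fa_{k,\alpha}$ on $\Pbb^n$. Since $H$ contains no associated point of any
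$\cO/\fa_{k,\alpha}$, their formation commutes with restriction to $H$. For brevity we write
$\fa=\fa_{k,\alpha}$ and $j=(k-|\alpha|)_+$.

The sheaf $\cJ'^k/\cJ^k$ is coherent on $\Pbb^n$ and is supported in dimension $\le1$. It has
two filtrations, with associated graded sheaves
\[
\bigoplus_\alpha(\cI'^j/\cI^j)(\mu\cdot\alpha)\quad\text{and}\quad
\bigoplus_\alpha(\cI'^j/\fa)(\mu\cdot\alpha)\quad.
\]
A sheaf $\cF$ supported in dimension $\le1$ satisfies $\chi(\cF(t))=\chi(\cF)+t\,\ell(\cF_H)$.
Computing $\chi((\cJ'^k/\cJ^k)(-1))$ in two ways, and using~\eqref{eq:kb}, we get
\begin{align}
\sum_\alpha(\mu\cdot\alpha)\big(\ell(\cI_H'^j/\fa_H)-\ell(\cI_H'^j/\cI_H^j)\big)
&=\sum_\alpha\big(\chi(\fa(-1))-\chi(\cI^j(-1))\big)\notag\\
&=\sum_\alpha\big(\kappa(\cI^j)-\kappa(\fa)+b(\fa_H)-b(\cI_H^j)\big)\notag\\
&\le\sum_\alpha\kappa(\cI^j)+\sum_\alpha\big(b(\fa_H)-b(\cI_H'^j)\big)\quad.\label{eq:two}
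\end{align}
The last step holds because $\kappa(\fa)\ge0$, and $b(\cI_H^j)\ge b(\cI_H'^j)$ by~\eqref{eq:fin}.

\subsection{}\label{ss:err}
The last sum is an error term.

\begin{lemma}\label{lem:err}
With notation as above,
\[
b(\fa_H)-b(\cI_H'^j)\le(t_H+2\delta)k\,\ell(\cI_H'^j/\fa_H)+\delta k\,\kappa(\cI_H^j)\quad.
\]
\end{lemma}

\begin{proof}
Let $\fb=\cI_H'^j$ and $Q=\fb/\fa_H$. Since $\cJ'/\cJ\cong\cI'/\cI\subseteq\cT$, at each point
$p\in H$ we have $\fm_p^{\delta_p}\cJ'_H\subseteq\cJ_H$. Therefore $\fm_p^{k\delta_p}$ annihilates
$Q$ at $p$.

Let $\cK\subseteq\cI'_H$ be given by Corollary~\ref{cor:tH}. Choose a pencil of hyperplanes in $H$
whose base locus misses the supports of $\cT_H$ and $\cI'_H/\cK$. Let
$\widetilde H\subseteq H\times\Pbb^1$ be the incidence divisor, with projections $\sigma$ to $H$ and
$\pi$ to $\Pbb^1$. For a torsion-free sheaf $\cF$ on $H$, the sequence
\[
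0\to\cF(-1)\boxtimes\cO(-1)\to\cF\boxtimes\cO\to\sigma^*\cF\to0
\]
is exact. Hence $H^i(\sigma^*\cF)=H^i(\cF)$, and $R^1\pi_*\sigma^*(\cK(t_H))=0$. Now $\cK(t_H)$ is
globally generated, and the support of $\cI'_H/\cK$ is finite over $\Pbb^1$. It follows that
$\sigma^*(\cI'_H(t_H))$ is generated by its sections over affine open subsets of $\Pbb^1$. The same
then holds for $\sigma^*(\fb(t_Hj))$.

Let $u=(t_H+\delta)k$ and $\cB=\pi_*\sigma^*(\fb(u))$. Forms of degree $\ge\delta k$ surject onto
$\prod_p\cO_{H,p}/\fm_p^{k\delta_p}$, so the map $\cB\to\pi_*\sigma^*Q$ is surjective. It factors
through $\cB/g\cB$, for a nonzero binary form $g$ of degree $\delta k$. For $i\ge0$, the map
$H^0(\cB(i))\to Q$ factors through $H^0(\fb(u+i))$. Therefore
\begin{align*}
\dim\coker\big(H^0(\fb(u+i))\to Q\big)&\le\dim\coker\big(H^0(\cB(i))\to\cB/g\cB\big)\\
&=h^1(\cB(i-\delta k))-h^1(\cB(i))\quad.
\end{align*}
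The sum over $i\ge\delta k$ telescopes, and is at most $\delta k\,h^1(\cB)$. By the Leray
sequence, \eqref{eq:kh}, and~\eqref{eq:fin},
\[
h^1(\cB)\le h^1(\fb(u))\le\kappa(\fb)\le\kappa(\cI_H^j)\quad.
\]
In each of the $u+\delta k$ remaining degrees, the cokernel has dimension $\le\ell(Q)$. The
statement follows from~\eqref{eq:fin}.
\end{proof}

By Lemma~\ref{lem:lam} and~\eqref{eq:split}, as $k\to\infty$,
\begin{gather*}
\sum_\alpha\kappa(\cI^j)=(\lambda+o(1))\frac{k^{n+r}}{(n+r)!}\quad,\quad
\sum_\alpha\kappa(\cI_H^j)=(\lambda_H+o(1))\frac{k^{n+r-1}}{(n+r-1)!}\quad,\\
\sum_\alpha\ell(\cI_H'^j/\fa_H)=(e_r+o(1))\frac{k^{n+r-1}}{(n+r-1)!}\quad.
\end{gather*}
Also, $e_r\le\lambda_H$ by~\eqref{eq:rel}. Multiply~\eqref{eq:two} by $(n+r)!/k^{n+r}$, and apply
Proposition~\ref{prop:conv} with $m=n-1$ at the points of the support of $\cI'_H/\cI_H$. In the limit,
\[
\Gamma\le\lambda+(n+r)(t_H+3\delta)\lambda_H\quad.
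\]
With~\eqref{eq:r} and~\eqref{eq:Gam}, this proves Proposition~\ref{prop:key}.\qed

\subsection{}
To take advantage of Proposition~\ref{prop:key}, we show that the cohomology of $\cI$ in high degree
is accounted for by a subsheaf of small thickness. Recall that
$\tau=\rho_H+\lceil\sqrt{2\kappa}\,\rceil$.

\begin{prop}\label{prop:thin}
Let $T\ge1$ be an integer. There is a subsheaf $\cT\subseteq\cO_X$, supported in dimension $\le1$
and of thickness $\le n\sqrt{2\kappa_H}\,\kappa/T$, such that
\[
h^1(\cI(t))\le h^0(\cT(-1))+(t_H+1+3\kappa/T)\,\kappa_H
\]
for all $t\ge\tau+t_H+T+\kappa/T$.
\end{prop}

\begin{proof}
Let $\cG=\cI/\cK$ be as in Lemma~\ref{lem:gin}(iii). For $t$ in the stated range,
$H^1(\cI(t))\cong H^1(\cG(t))$. So we may assume that $\cG$ is nonzero. Let $d\le\kappa/T$ be its
degree, and let the curve $Z$ be its support.

Let $\fc$ be the space of forms of degree $d$ annihilating $\cG$. If $z,z',w$ are general linear
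forms, the module defining $\cG$ is free of rank $d$ over $\Cbb[z,z']$, and the characteristic
polynomial of $w$ belongs to $\fc$. These polynomials define the cones over general plane
projections of $Z$, so the base locus of $\fc$ is $Z$. Let $f\in\fc$ be general, and let
\[
\cT=\ker(f:\cO_X\to\cO_X(d))\quad.
\]
This sheaf is supported on $Z$, since $f$ avoids the associated points of $X$ outside $Z$.
Below, $(f,H)$ is a general pair, so either member may be viewed as general with respect to
the other.

{\em The thickness.} Let $\Theta$ be the restriction to $H$ of the subsheaf of sections of $\cO_X$
supported on $Z$. By~\eqref{eq:thick}, it is a vector space of dimension $\le\kappa_H$. After
trivializing $\cO(1)$, the elements of $\fc$ act on $\Theta$ as commuting nilpotent operators. Let
$K_i=\ker f\cap f^i\Theta$. We claim that $\fc K_i\subseteq K_{i+1}$; the argument is a version of
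the one behind the socle lemma of~\cite{HU}.

An element of $K_i$ has the form $f^ix$, with $f^{i+1}x=0$. Let $g\in\fc$. Since $f$ is general,
$(f+\eta g)^{i+1}$ has constant rank for small $\eta$. So $x$ extends to a family $x(\eta)$ in its
kernel. Differentiating at $\eta=0$ gives $(i+1)gf^ix=-f^{i+1}x'(0)$, and this proves the claim.

The number $c$ of strict inclusions in the chain $K_0\supseteq K_1\supseteq\cdots$ is the number of
distinct sizes of Jordan blocks of $f$. Hence $c\le\sqrt{2\kappa_H}$, and $\fc^c$ annihilates
$\cT_H\subseteq K_0$. Let $a_p$ be the length of $\cG_H$ at $p$, so that $\sum a_p=d$. Taking $z$ to
be the equation of $H$, the characteristic polynomials considered above restrict to
$\prod_p(w-\frac w{z'}(p)z')^{a_p}$. So $\fc\,\cO_{H,p}$ contains the $a_p$-th powers of a system of
local coordinates, and $\fm_p^{nca_p}\subseteq\fc^c\cO_{H,p}$. The thickness of $\cT$ is therefore at
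most $ncd$.

{\em The inequality.} Let $M_u=H^1(\cI(u))$, $M=\bigoplus_uM_u$, $\cF=\cI/f\cI$, and $t_1=t_H+d$.
By Corollary~\ref{cor:tH}, there is a quotient $\cG'$ of $\cI_H$, supported in dimension $\le1$, such
that
\[
H^1(\cI_H(u))\cong H^1(\cG'(u))\quad,\quad H^2(\cI_H(u))=0\qquad\text{for $u\ge t_H$.}
\]
No component of $Z$ lies in $H$. So $f$ does not vanish on any curve in the support of $\cG'$, and
multiplication by $f$ is surjective on the groups $H^1(\cG'(u))$. Therefore $H^1(\cF_H(u))=0$ for
$u\ge t_1$. The exact sequences $0\to\cF(u-1)\to\cF(u)\to\cF_H(u)\to0$ now show that $h^1(\cF(u))$ is
nonincreasing for $u\ge t_1$, and that $H^2(\cF(t_1))=0$.

Since $f$ annihilates $\cG$, we have $fM_{t-d}=0$. Since $t\ge t_1$, it follows that
\[
\dim M_t\le h^1(\cF(t))\le h^1(\cF(t_1))
=\dim(M/fM)_{t_1}+h^2(\cI(t_1-d))-h^2(\cI(t_1))\quad.
\]
By the restriction sequence for $\cI$, each of the differences
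\[
h^2(\cI(u-1))-h^2(\cI(u))\ ,\quad\dim(M/fM)_u-\dim(M/fM)_{u-1}\ ,\quad\dim M_u-\dim M_{u-1}
\]
is at most $h^1(\cI_H(u))\le\kappa_H$. Hence
\begin{align*}
\dim M_t&\le\dim(M/fM)_{-1}+(t_1+1+d)\kappa_H\\
&\le\dim\ker(f:M_{-1-d}\to M_{-1})+(t_1+1+2d)\kappa_H\quad.
\end{align*}
The kernel is $H^0(\cT(-1-d))$, which has dimension at most $h^0(\cT(-1))$.
\end{proof}


\section{From cohomology to Segre classes}\label{s:segre}

\subsection{}
We now bound $\beta$. The argument is modeled on Zhang's inequality for successive minima
(\cite{Zha}), with the integers $\tau_i$ of Lemma~\ref{lem:gin} in the role of the minima.

\begin{prop}\label{prop:beta}
Let $n\ge2$, and let $t>\tau$ be an integer. Then
\[
\beta\le\lambda\,h^1(\cI(t-1))+(n+1)\,t\,\sup|\phi|\quad.
\]
\end{prop}

\begin{proof}
Let $u\ge t$ be rational, and let $D=uh-E$. Set $c_l=(\tau_l-u)_+$, with $c_l=0$ beyond the end of
the list, and $c(u)=\sum_lc_l$.

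Let $t'\ge\tau$ be an integer. The base locus of $t'h-E$ on $Y\subseteq\Pbb(\cI)$ is contained in
the projectivization of the sheaf defined by $I/(I_{\le t'})$. By Lemma~\ref{lem:gin}(ii), it lies
over a subset of dimension $\le1$ in $\Pbb^n$, and its dimension is at most $\#\{i\,|\,\tau_i>t'\}$.
It follows that $D$ is big, and that the stable base locus of $D+c_lh$ has dimension $<l$. So the
product of $D+c_lh$ with an effective $l$-cycle is represented by an effective $\Qbb$-cycle.
Iterating,
\begin{equation}\label{eq:pos}
(D+c_1h)\cdots(D+c_ih)\cdot W\ge0
\end{equation}
for every effective $i$-cycle $W$ on $Y$, hence also on any birational model over $Y$.

For $k$ sufficiently divisible, resolve the base locus of $kD$ and write the pull-back of $D$ as
$P+F$, where $kP$ is the moving part and $kF$ is the fixed part. For $0\le i<n$, the class
$W_i=P^{n-1-i}F$ is represented by an effective $i$-cycle lying over a subset of dimension $\le1$ in
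$\Pbb^n$. Thus $h^2W_i=0$, and~\eqref{eq:pos} reads
\[
-D^iW_i\le(c_1+\cdots+c_i)\,D^{i-1}hW_i\qquad(i\ge1)\quad.
\]
The class $hW_i$ is represented by an effective cycle lying over points of $\Pbb^n$, and $D$ is nef on
the fibers. So $D^{i-1}hW_i\ge0$. The sum of these numbers over $i\ge1$ is
$\gamma:=(D^{n-1}-P^{n-1})h$. Since $\deg W_0\ge0$, we obtain
\[
P^n-D^n=-\sum_{i=0}^{n-1}D^iW_i\le c(u)\,\gamma\quad,\qquad\gamma\ge0\quad.
\]

As $k\to\infty$, we have $P^n\to v(u)$ (\cite[Theorem~11.4.11]{Laz}). Siu's inequality
(\cite[Theorem~2.2.15]{Laz}) gives $v(u-\eta)\ge P^n-n\eta P^{n-1}h$ for small $\eta>0$. Hence
$\liminf nP^{n-1}h\ge v'(u)$, that is, $\limsup n\gamma\le-\phi'(u)$. We conclude that
\[
\phi'(u)\le0\quad,\qquad n\,\phi(u)\le-c(u)\,\phi'(u)\quad.
\]
By continuity, this holds for all real $u\ge t$.

Now $c(u)\le(c(t)+t-u)_+$. So $\phi(u)/(c(t)+t-u)^n$ is nonincreasing for $t\le u<t+c(t)$, and
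$\phi(u)=0$ for larger $u$. Therefore $(n+1)\int_t^\infty\phi\le\phi(t)c(t)$. Finally,
$\phi(t)\le\lambda$ by Lemma~\ref{lem:lam}, since $t\ge\rho_H$; and $c(t)\le h^1(\cI(t-1))$ by
Lemma~\ref{lem:gin}(i).
\end{proof}

\subsection{}
We write $A\lesssim A'$ if $A\le C(\log_2B)^CA'$ for a constant $C$ depending only on $n$.

\begin{theorem}\label{thm:ind}
Let $\cI$ be an integrally closed ideal on $\Pbb^n$, $n\ge1$, with $s_j\le B_j$ for all $j$. Then
\[
\rho-q_n\lesssim B^{-1/3}B_n\quad,\qquad\beta-q_n^2\lesssim B^{-1/3}B_n^2\quad.
\]
Further, $|q_n|$, $\rho$, and $\sup|\phi|$ are $\lesssim B_n$; for $n\ge2$, so are $\kappa$ and
$\lambda$.
\end{theorem}

\begin{proof}
For $n=1$ we have $\cI\cong\cO(-s_1)$. Then $\rho=s_1$, $\phi(u)=(s_1-u)_+$, and $\beta=s_1^2$.

Let $n\ge2$, and assume the statement in lower dimension. Let $N=B_{n-1}$, so that $B_n=N^2$. We have
$q_n=s_n+q_{n-1}^2\lesssim N^2$, and
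\begin{equation}\label{eq:lq}
\lambda-q_n=\beta_H-q_{n-1}^2\lesssim B^{-1/3}N^2\quad.
\end{equation}
Since $\lambda\ge0$, both $\lambda$ and $|q_n|$ are $\lesssim N^2$. By Lemma~\ref{lem:lam},
\[
\sup|\phi|\le\lambda+n\rho_H\sup|\phi_H|\lesssim N^2\quad.
\]
We claim that $\kappa\lesssim N^2$, and that there is an integer $t>\tau$ such that
\begin{equation}\label{eq:claim}
t\lesssim B^{-1/3}N^2\quad,\qquad h^1(\cI(t-1))-\lambda\lesssim B^{-1/3}N^2\quad.
\end{equation}
Granting this, Lemma~\ref{lem:gin}(i) gives $\rho-\lambda\lesssim B^{-1/3}N^2$, and
Proposition~\ref{prop:beta} gives $\beta-\lambda^2\lesssim B^{-1/3}N^4$. The theorem then follows
from~\eqref{eq:lq} and $\lambda\ge0$.

If $n=2$, then $\cI$ has finite colength in an invertible ideal, for which $\kappa$ and $\lambda$
vanish. So $\kappa\le\lambda$ by~\eqref{eq:fin}, \eqref{eq:rel}, and Lemma~\ref{lem:len}. The claim
holds with $t=\tau+1\lesssim N$, by~\eqref{eq:kh}.

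Let then $n\ge3$. By induction, $\rho_H,\kappa_H,\lambda_H\lesssim N$ and $t_H\lesssim N^{1/2}$. We
first bound~$\kappa$. Let $\cT_0$ be the largest subsheaf of $\cO_X$ supported in dimension $\le1$, and
let $\cO_{X'}=\cO_X/\cT_0$. Proposition~\ref{prop:key}, with $\epsilon=1$, and~\eqref{eq:thick} give
\[
h^0(\cT_0(-1))\lesssim N^2\log(\kappa+2)\quad.
\]
The associated subvarieties of $X'$ have dimension $\ge2$, so neither $X'$ nor $X'\cap H$ has closed
associated points. The ideal of $X'\cap H$ contains $\cI_H$ with finite colength.
By~\eqref{eq:kh}--\eqref{eq:fin},
\[
h^0(\cO_{X'}(-1))\le\sum_{u<0}h^0(\cO_{X'\cap H}(u))\le\kappa_H^2\quad.
\]
Using~\eqref{eq:kh} again,
\[
\kappa\le h^0(\cT_0(-1))+\kappa_H^2+\rho_H\kappa_H\lesssim N^2\log(\kappa+2)\quad.
\]
This implies $\kappa\lesssim N^2$, and hence $\tau\lesssim N$.

Now apply Proposition~\ref{prop:thin} with $T=\lceil N^{11/6}\rceil$, so that
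$\kappa/T\lesssim N^{1/6}$. We obtain a subsheaf $\cT$ of thickness $\lesssim N^{2/3}$, and an integer
$t$ with $\tau<t\lesssim N^{11/6}$, such that
\[
h^1(\cI(t-1))-h^0(\cT(-1))\lesssim N^{3/2}\quad.
\]
Proposition~\ref{prop:key}, with $\epsilon=N^{-1/6}$, gives
\[
h^0(\cT(-1))-\lambda\lesssim N^{-1/6}\cdot N^2+N^{1/6}\cdot N^{2/3}\cdot N\lesssim N^{11/6}\quad.
\]
Since $N\ge B^2$, we have $N^{11/6}\le B^{-1/3}N^2$. This proves~\eqref{eq:claim}.
\end{proof}

\subsection{}
We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:mac} and~\ref{thm:got}]
An ideal and its integral closure have the same Segre vector. Theorem~\ref{thm:ind} then gives the
upper bound in Theorem~\ref{thm:got}, since powers of $\log B$ are $O(B^{1/12})$. As $\rho\ge0$, it
also gives the lower bound for $q_n$ in Theorem~\ref{thm:mac}(i). Restriction to a general $\Pbb^j$
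gives the bound for $q_j$.

Under the hypotheses of Theorem~\ref{thm:mac}(ii), we have $q_j\ge0$ and $s_j\le B_j$ for all $j$.
Inductively, $q_j$ and $|s_j|$ are $O(B_j)$. Let $a\in\Zbb^n$ correspond to $s$ as in
Proposition~\ref{prop:lex}. Then $a_j=q_j+O(B^{-1}B_j)$. So all $a_j$ are nonnegative if $C$ is large
enough, and $s$ is the Segre vector of $L_a$.

Finally, $a$ is the lexicographically smallest point of the Newton polyhedron of $L_a$. So
$x_1^{a_1}\cdots x_n^{a_n}$ is a minimal generator of $\overline{L_a}$. This ideal is saturated, since
its generators do not involve $x_0$. Therefore its regularity is at least $a_n=q_n+O(B^{-1}B_n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
The map $s\mapsto q$ is a bijection of $\Zbb^n$. With $x_j=q_j/B_j$, the conditions $s_j\le B_j$ become
$x_1\le1$ and $x_{j+1}\le1+x_j^2$. By Theorem~\ref{thm:mac}, all Segre vectors in this range have
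$x_j\ge-CB^{-1/4}$, and all vectors in this range with $x_j\ge CB^{-1/4}$ for every $j$ come from
lexicographic ideals. Both regions are bounded, and both contain
$(w_n+O(B^{-1/4}))B_1\cdots B_n$ lattice points $q$.
\end{proof}

\begin{remark}\label{rem:exact}
By Proposition~\ref{prop:lex}, every Segre vector has a unique expansion of the form~\eqref{eq:lex},
with integers $d_1,\dots,d_n$. An exact analogue of Macaulay's theorem would state that
$1\le d_1\le\cdots\le d_n$ for every subscheme. Theorem~\ref{thm:mac} proves these inequalities up to
lower order terms, and Corollary~\ref{cor:count} shows that they hold exactly for almost all Segre
vectors. The error terms in~\S\ref{s:coh} and in Proposition~\ref{prop:beta} prevent our argument from
giving more, and we leave the exact statement as a question.
\end{remark}


\end{document}
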